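\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}\par\smallskip}

\begin{document}

\title{Sequential Matching on the Line from a Replenished Stock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stock of $m$ points is kept in the unit interval. In each period a uniformly distributed request must be matched to one of these points, at a cost equal to the distance, and that point is replaced by a new uniformly distributed point. The optimal long-run cost per match was known to lie between the orders $(\log m)/m$ and $(\log m)^2/m$. We prove that it is asymptotic to $2\pi^{-3/2}(\log m)/m$. We also show that, asymptotically, full knowledge of the future saves at most half of this cost.
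\end{abstract}

\maketitle

\section{Sequential Matching Problems}

In the classical random matching problem one sees two samples of uniformly distributed points, and one pairs them off so that the sum of the distances is as small as possible. In the \emph{fully dynamic} problem of Kanoria (2025), both samples arrive over time. A decision maker holds a stock $S$ of $m$ points of $[0,1]$. In period $t$ a request $X_t$ appears, and the decision maker must remove a point $s$ from the stock and pay $|X_t-s|$. A new point $Y_t$ then joins the stock. The variables $X_1,Y_1,X_2,Y_2,\ldots$ are independent and uniform on $[0,1]$, and each decision may use only what has been seen so far.

Let $c_n(S)$ be the least expected cost of $n$ periods. The holder of one stock can imitate the holder of another at an extra cost of at most $m$. Since $\sup_S c_n(S)$ is subadditive and $\inf_S c_n(S)$ is superadditive, there is a number $c(m)$ with
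\[
|c_n(S)-n\,c(m)|\le m\quad\text{for all $n$ and $S$}.
\]
This is the optimal cost per match.

The distance to the nearest available point already forces $c(m)$ to be at least of order $1/m$. In dimensions $d\ge2$ the analogous bound $m^{-1/d}$ has the right order, but on the line Kanoria (2025) found that logarithmic factors intervene. His bounds,
\begin{equation}\label{eq:known}
\frac{\log m}{Cm}\le c(m)\le \frac{C(\log m)^2}{m},
\end{equation}
leave the order of $c(m)$ open, and we know of no later improvement. Our main result determines both the order and the constant. Its proof does not use \eqref{eq:known}.

\begin{theorem}[Optimal Cost per Match]\label{thm:main}
As $m\to\infty$,
\[
c(m)=\Big(\frac{2}{\pi^{3/2}}+o(1)\Big)\frac{\log m}{m}.
\]
\end{theorem}

One may ask how much of this cost is due to ignorance of the future. Consider a prophet who sees all the $X_t$ and $Y_t$ in advance, but who must still serve each request from the current stock. Let $\widehat c(m)$ be the lower limit, as $n\to\infty$, of the prophet's optimal expected cost per period.

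\begin{theorem}[The Value of Foresight]\label{thm:prophet}
As $m\to\infty$,
\[
\big(\tfrac12-o(1)\big)c(m)\le\widehat c(m)\le c(m).
\]
\end{theorem}

The proof of the lower bound has a parallel in the work of Peng and Steele (2016) on monotone subsequences. They substitute an explicit function into an optimality recursion, estimate the defect of one step, and add the defects by a comparison principle. Here the state is a whole configuration of points, and we have no useful guess for a solution of the recursion in time. We therefore work with a recursion over \emph{length scales}. Its state has only two coordinates, the local density of the stock and the local flux, and an explicit approximate solution is available.

Section \ref{se:rec} replaces the matching problem by a fractional one, and Section \ref{se:comp} gives the comparison principles. Section \ref{se:lower} introduces the approximate solution and proves the lower bound in Theorem \ref{thm:main}. Section \ref{se:upper} turns the same function into a strategy that attains the bound. Theorem \ref{thm:prophet} is proved in Section \ref{se:prophet}, and Section \ref{se:further} discusses related work and two open problems.

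\section{A Fractional Recurrence}\label{se:rec}

Write $\lambda$ for Lebesgue measure on $[0,1]$. For a signed measure $\alpha$ of total mass zero, put $\|\alpha\|=\int_0^1|\alpha([0,x])|\,dx$. If $\nu$ and $\nu'$ are nonnegative and have the same mass, then $\|\nu-\nu'\|$ is the least cost of transporting one to the other.

For real $M>0$, the \emph{game of mass $M$} is played on the compact space of nonnegative measures on $[0,1]$ with mass $M$. At step $i$ an adversary who knows the past chooses a sign $\sigma_i$. An independent uniform point $Z_i$ is then drawn, and we set
\[
\xi_i=\sigma_i(\delta_{Z_i}-\lambda).
\]
The player moves from $\nu_{i-1}$ to any state $\nu_i$ and pays $\|\nu_i-\nu_{i-1}-\xi_i\|$. The values of the game satisfy $v_0=0$ and $v_{n+1}=Hv_n$, where
\begin{equation}\label{eq:H}
H\Psi(\nu)=\max_{\sigma=\pm1}\int_0^1\min_{\nu'}\big\{\|\nu'-\nu-\sigma(\delta_z-\lambda)\|+\Psi(\nu')\big\}\,dz.
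\end{equation}
The operator $H$ is monotone, commutes with the addition of constants, and produces $1$-Lipschitz functions. The state space has diameter $M$, so sub- and superadditivity give a number $\gamma(M)$ with
\begin{equation}\label{eq:gamma}
|v_n(\nu)-n\gamma(M)|\le M\quad\text{for all $n$ and $\nu$}.
\end{equation}
A player who never moves pays at most $1$ per step, so $\gamma(M)\le1$.

\begin{lemma}[Transfer]\label{lm:transfer}
Every matching strategy yields a strategy of the same cost in the game of mass $m$, with signs $\sigma_i=(-1)^i$ and two steps per period. Conversely, $c(m)\le2\gamma(m-1)$ for $m\ge2$.
\end{lemma}

\begin{proof}
Take $Z_{2t-1}=X_t$ and $Z_{2t}=Y_t$, and identify a stock with its counting measure. If $X_t$ is served by $s$, then the moves $S\to S-\delta_s+\lambda\to S-\delta_s+\delta_{Y_t}$ cost $|X_t-s|$ and $0$. This proves the first assertion.

For the second, play the game of mass $m-1$ optimally against these signs. Put $\alpha_i=\nu_i$ for odd $i$ and $\alpha_i=\nu_i+\lambda$ for even $i$, so that
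\[
\alpha_i-\alpha_{i-1}-\sigma_i\delta_{Z_i}=\nu_i-\nu_{i-1}-\xi_i.
\]
Draw one independent uniform $U$, and let $\widetilde\alpha_i$ be the counting measure with distribution function $\lfloor\alpha_i([0,x])+U\rfloor$. Since $\E|\lfloor a+U\rfloor-\lfloor b+U\rfloor|=|a-b|$, the quantity $d_i=\|\widetilde\alpha_i-\widetilde\alpha_{i-1}-\sigma_i\delta_{Z_i}\|$ has the same expectation as the cost of step $i$.

Let $S_i$ be the actual stock after step $i$. For odd $i$, match $S_{i-1}$ optimally to $\widetilde\alpha_i+\delta_{Z_i}$, and serve $Z_i$ by its partner $s$. Then
\[
|Z_i-s|+\|S_i-\widetilde\alpha_i\|\le\|S_{i-1}-\widetilde\alpha_{i-1}\|+d_i.
\]
For even $i$ the same inequality holds without the first term. Summation gives $c_n(S)\le m+v_{2n}(\nu_0)$.
\end{proof}

\section{Two Comparison Principles}\label{se:comp}

The first principle lets us use a nearly optimal strategy for a random length of time.

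\begin{lemma}[Comparison in Time]\label{lm:time}
If $\gamma'>\gamma(M)$, then there are a strategy and a function $\Psi$ with $\sup\Psi-\inf\Psi\le M$ such that, for either value of $\sigma_i$,
\[
\E\big[\|\nu_i-\nu_{i-1}-\xi_i\|+\Psi(\nu_i)-\Psi(\nu_{i-1})\,\big|\,\text{\rm past}\big]\le\gamma'.
\]
\end{lemma}

\begin{proof}
Choose $n$ with $v_n\le n\gamma'$, and let $\Psi=\min_{0\le k<n}(v_k-k\gamma')$. This function is $1$-Lipschitz, and
$H\Psi\le\gamma'+\min_{1\le k\le n}(v_k-k\gamma')\le\gamma'+\Psi$.
The strategy takes a measurable minimizer in \eqref{eq:H}.
\end{proof}

From now on we fix $0<\varepsilon<1/16$, let $M\to\infty$, and write
\[
L=\log M,\qquad N=M^2/L.
\]
We measure density in units of $M$, flux per step in units of $L/M$, and time in units of $N$ steps. Constants $C$ and error terms may depend on $\varepsilon$ and on other choices that are fixed as $M\to\infty$. They never depend on the strategy of the player or of the adversary.

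Let $T$ be the power of two with $N\le T<2N$, and consider the first $T$ steps of any strategy from any initial state. Define the flux by $J_i(x)=-(\nu_i-\nu_{i-1}-\xi_i)([0,x])$, so that for Lipschitz $\psi$
\begin{equation}\label{eq:cons}
\ip{\nu_i-\nu_{i-1}}{\psi}=\ip{\xi_i}{\psi}+\int J_i\psi'\,dx.
\end{equation}
The normalized cost and the normalized density--flux pair are
\[
\mathcal C=\frac{M}{LT}\sum_{i=1}^T\E\int|J_i|\,dx,
\qquad V_i=\Big(\frac{\nu_{i-1}}{M},\ \frac ML J_i\,dx\Big).
\]

Next set
\[
b=\lfloor L^{1/4}\rfloor,\quad \delta=\frac{b\log2}{L},\quad D=\Big\lfloor\frac{1-\varepsilon}{\delta}\Big\rfloor,\quad \tau_k=(D-k)\delta.
\]
For $0\le k\le D$ we partition $[0,1]\times\{1,\ldots,T\}$ into \emph{boxes of level $k$}. Each is the product of a dyadic interval $I$ of length $\ell=2^{-bk}\ge M^{\varepsilon-1}$ and a block of $T\ell$ consecutive steps. A box of level $k<D$ has $4^b$ children. For a sequence of measures or functions $\alpha_i$, we denote the average over a box $B$ by
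\[
[\alpha]_B=\frac1{T\ell^2}\sum_{i\text{ in }B}\int_I\alpha_i.
\]
Finally, let $W_k=[V]_B$ for an independent, uniformly chosen box $B$ of level $k$.

\begin{lemma}[Comparison across Scales]\label{lm:scale}
Suppose that $F$ is continuous, that $F(0,u,j)\le|j|+\varepsilon$ for $u\ge0$, and that
\begin{equation}\label{eq:defect}
\E F(\tau_{k+1},W_{k+1})\ge\E F(\tau_k,W_k)-e_k\quad\text{for }0\le k<D.
\end{equation}
Then $\mathcal C\ge\inf_jF(D\delta,1,j)-\varepsilon-\sum_ke_k$.
\end{lemma}

\begin{proof}
The triangle inequality gives $\E F(0,W_D)\le\mathcal C+\varepsilon$, and the first coordinate of $W_0$ is $1$. Now add the inequalities \eqref{eq:defect}.
\end{proof}

We also need the inequality of Freedman (1975). If a real martingale starts at $0$, has increments bounded by $a$, and has total conditional variance at most $s$, then its absolute value ever reaches $y$ with probability at most
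\begin{equation}\label{eq:freedman}
2\exp\{-y^2/(2s+2ay)\}.
\end{equation}

\section{An Approximate Solution across Scales}\label{se:lower}

Let $\zeta$ be a standard normal variable, with density $\phi$. For a parameter $\beta>0$, and for $\tau>0$, $u>0$ and $j\in\R$, define
\begin{equation}\label{eq:f}
f(\tau,u,j)=\E|j+s\zeta|,\qquad\text{where } s=\sqrt2\,\beta\tau/u.
\end{equation}
With $z=j/s$ and $e(z)=\E|z+\zeta|$, we have $f=s\,e(z)$ and $e''=e-ze'=2\phi$. It follows that $\partial_\tau f=2\phi(z)s/\tau$, and that the Hessian of $f$ in $(u,j)$ is the positive definite form
\begin{equation}\label{eq:hess}
\nabla^2f=\frac{2\phi(z)}{s}\Big\{\Big(dj+j\frac{du}u\Big)^2+2s^2\Big(\frac{du}{u}\Big)^2\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:pde}
\partial_\tau f=\beta\sqrt{\det\nabla^2f}=\frac{2\sqrt2\,\beta\phi(z)}{u},
\qquad
\min_jf(\tau,u,j)=f(\tau,u,0)=\frac{2\beta\tau}{\sqrt\pi\,u}.
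\end{equation}
To stay away from the singularities, we use $F(\tau,u,j)=f(\tau+\varepsilon^2,u+\varepsilon,j)$.

\begin{proposition}\label{pr:lower}
Let $\beta=1/(2\pi)$. Suppose that the signs are deterministic, the strategy is nonanticipating, and $\mathcal C\le1$. Then \eqref{eq:defect} holds with $e_k=(\varepsilon+o(1))\delta$, uniformly in $k$.
\end{proposition}

\step{First Step: A Test Field on One Box}

Call a box $B$ \emph{tame} if $[\,|V|\,]_B\le L$ and $\nu_{i-1}(I)\le LM\ell$ at all of its steps. A uniformly chosen box of any level is tame with probability $1-O(1/L)$. Indeed, the mean of $[\,|V|\,]_B$ is at most $2$. For the second condition, apply \eqref{eq:cons} to the trapezoid $\psi$ that equals $1$ on $I$, has slopes $\pm1/\ell$, and vanishes off the tripled interval $3I$. This bounds $\max_i\nu_{i-1}(I)$ by the sum of three terms: the mass of $3I$ when the box begins, the largest absolute partial sum of the $\ip{\xi_i}{\psi}$, and $\ell^{-1}\sum_i\int_{3I}|J_i|$. Their means are at most $3M\ell$, $C\ell\sqrt T$ and $6M\ell$, so Markov's inequality applies.

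\begin{lemma}\label{lm:test}
Fix a positive definite $2\times2$ matrix $A$ with $\det A=1$. On each box $B$ of level $k<D$ there is a random field $G_i(x)\in\R^2$ for which the following hold outside an event of probability $o(1)$, uniformly in $B$.
\begin{enumerate}
\item[(a)] $\sup|G|=o(1)$, and $G$ varies by at most $CL^{-3}$ on each child of $B$.
\item[(b)] $[G]_B=o(\delta)$ and $[GG^{\top}]_B=\frac\pi2\delta A+o(\delta)$.
\item[(c)] If $B$ is tame, then $[G\cdot V]_B=\delta+o(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell'=2^{-b}\ell$, $r_0=\ell'L^{10}$ and $r_1=\ell L^{-10}$. Take a smooth $\eta$, with $0\le\eta\le1$ and $|\eta'(r)|\le C/r$, that is supported in $[r_0,r_1]$ and equals $1$ on $[2r_0,r_1/2]$. For $y=(a,x)$ define the truncated logarithm
\[
\chi(y)=\int_{\sqrt{y^{\top}Ay}}^\infty\eta(r)\,\frac{dr}r.
\]
It vanishes for $|y|\ge C_0r_1$, where $C_0$ depends on $A$. We have $|\nabla^p\chi|\le C(|y|+r_0)^{-p}$ for $p=1,2$. Since $\log(r_1/r_0)\sim\delta L$, a linear change of variables gives
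\begin{equation}\label{eq:chi}
\max\chi=\chi(0)\sim\delta L,\qquad
\int_{a>0}\nabla\chi\,\nabla\chi^{\top}dy=(1+o(1))\frac\pi2\,\delta L\,A.
\end{equation}

Let $I^\circ$ be $I$ less a margin of $2C_0r_1$ at each end. For the steps $s$ of $B$ other than the last $\lceil2C_0r_1N\rceil$, let $\xi_s^\circ$ be the restriction of $\xi_s$ to $I^\circ$. For all other $s$ let $\xi_s^\circ=0$. Set
\[
\psi_i(x)=\frac1M\sum_{s\le i}\int\chi\Big(\frac{i-s}N,x-z\Big)\xi_s^\circ(dz),
\]
write $\kappa_i$ for the term $s=i$, and define
\[
G_i=-\big(N(\psi_i-\kappa_i-\psi_{i-1}),\ \psi_i'\big).
\]

\emph{Size of the field.} Each $G_i(x)$ is a sum of independent centered terms that are bounded by $C/(Mr_0)\le CM^{-\varepsilon}$. Its covariance is $O(\delta)$. At distance more than $Cr_1$ from the boundary of $B$, with time measured in units of $N$ steps, the covariance is $\frac\pi2\delta A+o(\delta)$. To see this, note that it is $N/M^2=1/L$ times a Riemann sum of mesh $1/N=o(r_0)$ for the integral in \eqref{eq:chi}, less a centering correction of size $O(r_1L)$.

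Moreover, $\E|G_i(x)|^4\le C$, and $G_i$ and $G_{i'}$ are independent when $|i-i'|>Cr_1N$. The entries of $[GG^{\top}]_B$ therefore have variance $O(r_1/\ell)=o(\delta^2)$. This proves the second part of (b).

The difference of the values of $G$ at two points of one child has variance at most
\[
\frac CL\Big\{\Big(\frac{\ell'}{r_0}\Big)^2+\frac{\ell'}{r_0}\Big\}\le CL^{-11}.
\]
Here the first term accounts for the indices $s$ that precede both points, and the second accounts for the rest. By \eqref{eq:freedman}, the difference exceeds $L^{-3}$ with probability at most $C\exp(-L^5/C)$. We take a union bound over all steps and a spatial grid of mesh $M^{-5}$. As $G_i$ is always $CM^3$-Lipschitz, this proves the second part of (a). At any one point, \eqref{eq:freedman} gives $\PP(|G|>L^{-1/8})\le C\exp(-\sqrt L/C)$. A union bound over the $4^b$ children then proves the first part.

\emph{Pairing with the strategy.} The function $\psi_i$ is supported in $I$. It vanishes before $B$ begins and at the last step of $B$. Hence the sum of $\ip{\nu_i}{\psi_i}-\ip{\nu_{i-1}}{\psi_{i-1}}$ over $B$ is zero, and \eqref{eq:cons} gives
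\begin{equation}\label{eq:pair}
[G\cdot V]_B=\frac{M}{LT\ell^2}\sum_{i\text{ in }B}\big\{\ip{\xi_i}{\kappa_i}+\ip{\xi_i}{\psi_i-\kappa_i}+\ip{\nu_{i-1}}{\kappa_i}\big\}.
\end{equation}
The prefactor is at most $1/(M\ell^2)$, and there are at most $M^2\ell$ steps.

At the steps that were not excluded, $M\ip{\xi_i}{\kappa_i}=\chi(0)\{\mathbf 1(Z_i\in I^\circ)+O(r_1)\}$. The indicators add up to a binomial variable with mean $(1-o(1))T\ell^2$, and this mean tends to infinity. The first terms in \eqref{eq:pair} thus contribute $\delta+o(\delta)$ in probability.

The second terms are martingale differences, and $\E(\psi_i-\kappa_i)^2(x)\le Cr_1^2L$. Their contribution has variance at most $CL(r_1/\ell)^2=o(\delta^2)$.

The third terms are martingale differences \emph{because the strategy is nonanticipating}. The $i$th has conditional variance at most $Cr_1L^2\nu_{i-1}(I)^2/M^2$. Multiply it by the predictable indicator of $\{\nu_{i-1}(I)\le LM\ell\}$, which changes nothing on a tame box. The resulting contribution has variance at most $CL^4r_1/\ell=o(\delta^2)$. This proves (c).

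Finally, the second coordinate of $[G]_B$ is zero. The first coordinate is the third contribution with $M\lambda$ in place of $\nu_{i-1}$, so it is $o(\delta)$ in probability.
\end{proof}

\step{Completion of the Proof of Proposition \ref{pr:lower}}

By \eqref{eq:pde}, $\partial_\tau F$ is bounded for $0\le\tau\le1$ and $u\ge0$, and it is at most $\varepsilon$ when $(u,j)$ lies outside some compact set $\mathcal K$. Let $B$ have level $k$, and put $W=[V]_B$ and $\tau=\tau_{k+1}$. Let $\Delta$ be the average of $F(\tau,[V]_{B'})-F(\tau,W)$ over the children $B'$. Convexity gives $\Delta\ge0$. If $W\notin\mathcal K$, this already yields
\begin{equation}\label{eq:gain}
\Delta\ge F(\tau+\delta,W)-F(\tau,W)-(\varepsilon+o(1))\delta.
\end{equation}

Now let $W\in\mathcal K$, and write $Q=\nabla^2F(\tau,W)$ and $d=\sqrt{\det Q}$. For all small vectors $y$ and all $W'$ in the half-plane $u\ge0$, we have
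\begin{multline}\label{eq:breg}
F(\tau,W')-F(\tau,W)-\nabla F(\tau,W)\cdot(W'-W)\\
\ge y\cdot(W'-W)-\tfrac12y^{\top}Q^{-1}y-C|y|^3.
\end{multline}
Indeed, the left side minus $y\cdot(W'-W)$ is convex on $\{u>-\varepsilon\}$, and it has a critical point at $W+Q^{-1}y+O(|y|^2)$. The constants are uniform on $[0,1]\times\mathcal K$.

Suppose that $B$ is tame and that (a), (b) and (c) hold for $A$. Apply \eqref{eq:breg} with $W'=[V]_{B'}$ and $y=(d/\pi)[G]_{B'}$, and average over the children. By (a) and tameness, the average of $[G]_{B'}\cdot[V]_{B'}$ differs from $[G\cdot V]_B$ by $O(L^{-2})=o(\delta)$. The cubic terms contribute $o(\delta)$ by (a) and (b). With Jensen's inequality for the quadratic term, we obtain
\[
\Delta\ge\delta\Big\{\frac d\pi-\frac{d^2}{4\pi}\operatorname{tr}(Q^{-1}A)\Big\}-o(\delta).
\]
For $A=Q/d$ the expression in braces is $d/(2\pi)$, and by \eqref{eq:pde} this is exactly $\partial_\tau F(\tau,W)$.

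The matrix $Q$ is random, while Lemma \ref{lm:test} concerns a fixed $A$. By compactness, however, there is a fixed finite family of matrices $A$ in which some member always makes the braces at least $\partial_\tau F-\varepsilon$. We apply the lemma to every member. Thus \eqref{eq:gain} holds for a uniformly chosen box with probability $1-o(1)$. On the remaining event it fails by at most $C\delta$. Taking expectations proves the proposition. \qed

\step{The Lower Bound in Theorem \ref{thm:main}}

We have $F(0,u,j)\le|j|+\varepsilon$. By Lemma \ref{lm:scale}, Proposition \ref{pr:lower} and \eqref{eq:pde}, either $\mathcal C>1$ or
\[
\mathcal C\ge\pi^{-3/2}\,\frac{1-\varepsilon}{1+\varepsilon}-2\varepsilon-o(1).
\]
Apply this to successive blocks of $T$ steps of the strategy given by Lemma \ref{lm:transfer}. Each period has two steps and $\varepsilon$ is arbitrary, so $c(m)\ge(2\pi^{-3/2}-o(1))(\log m)/m$.

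\section{A Strategy that Attains the Bound}\label{se:upper}

In view of Lemma \ref{lm:transfer}, Theorem \ref{thm:main} will follow from the next estimate.

\begin{proposition}\label{pr:upper}
As $M\to\infty$, we have $M\gamma(M)\le(\pi^{-3/2}+o(1))\log M$.
\end{proposition}

We let each arrival spread out as a cloud of particles with random velocities. The velocities are chosen so that density and flux, read from coarse scales to fine ones, follow a diffusion along which $f$ has no drift. The resulting density is occasionally negative, and the last step repairs it.

\step{First Step: The Target Process}

Fix an even, smooth, compactly supported probability density $p_0$. Put $A_0=\int p_0^2$ and $A_2=\int w^2p_0(w)^2\,dw$. In this section the parameter in \eqref{eq:f} is $\beta=\sqrt{A_0A_2}$. For the Cauchy density both integrals equal $1/(2\pi)$, so by truncating that density we can bring $\beta$ as close to $1/(2\pi)$ as we wish.

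\begin{lemma}\label{lm:target}
There are a number $R$, an integer $K$, and Lipschitz maps $\Sigma_1,\ldots,\Sigma_K$ from $\R^2$ to a compact set of positive definite matrices of determinant $\beta^2$, with the following property. Let $\Lambda=(\Lambda_1,\Lambda_2)$ start at $(1,0)$, and on $[\frac{k-1}K,\frac kK]$ let it move as a Brownian motion with covariance $\Sigma_k(\Lambda(\frac{k-1}K))$. Then
\[
\E|\Lambda_2(1)|\le\frac{2\beta(1+2\varepsilon)}{\sqrt\pi(1-8\varepsilon)}
\quad\text{and}\quad
\PP\big(7\varepsilon<\Lambda_1<R\text{ on }[0,1]\big)\ge1-\varepsilon^2.
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ put $\tau=1+\varepsilon-\theta$. With independent Brownian motions $B_1$ and $B_2$, solve
\[
dU=\frac{U\,dB_1}{\sqrt{2\tau}},\qquad
dJ=-\frac{J\,dB_1}{\sqrt{2\tau}}+\frac{\beta\sqrt{2\tau}}{U}\,dB_2,
\qquad (U,J)(0)=(1-8\varepsilon,0).
\]
The covariance matrix has determinant $\beta^2$. By \eqref{eq:hess}, the second order term in It\^o's formula for $f(\tau,U,J)$ is $2\phi(z)s/\tau=\partial_\tau f$. Hence $f(\tau,U,J)$ is a nonnegative local martingale, and $\E|J(1)|\le f(1+\varepsilon,1-8\varepsilon,0)$.

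The process $U$ is a time-changed geometric Brownian motion, and $J$ solves a linear equation. The suprema of $U$, $1/U$ and $|J|$ therefore have all moments. Now evaluate the coefficients at the nearest point of $[1/q,q]\times[-q,q]$. They become Lipschitz and bounded by $Cq$, with $C$ independent of $q$, and the determinant is unchanged. The solution is altered with probability $O(q^{-4})$, so $\E|J(1)|$ increases by $O(1/q)$ at most.

Fix a large $q$. The Euler scheme of mesh $1/K$ for the modified equation converges in mean square in the uniform norm. For large $K$ we may take $\Lambda$ to be this scheme shifted by $(8\varepsilon,0)$, with $R=q+2$.
\end{proof}

Given a positive definite $\Sigma$ with determinant $\beta^2$, rescale $p_0$ by the factor $A_0/\Sigma_{11}$ and center it at $\Sigma_{12}/\Sigma_{11}$. The resulting probability density $p$ satisfies
\begin{equation}\label{eq:vel}
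\int p(w)^2\begin{pmatrix}1&w\\w&w^2\end{pmatrix}dw=\Sigma.
\end{equation}
Let $p_k(\cdot\,;V)$ be the density obtained from $\Sigma_k(V)$. These densities have uniformly bounded supports and derivatives, and they are Lipschitz in $V$ for the supremum norm.

\step{Second Step: A Signed Density}

We play $n=\lceil N\sqrt L\rceil$ steps, with step $i$ at time $i/N$, against an arbitrary adversary. Put
\[
h=\sqrt L/M,\qquad a_0=\infty,\qquad a_k=M^{-k/K}\ \ (0<k<K),\qquad a_K=0.
\]
A particle is in \emph{stage $k$} while its age lies in $[a_k,a_{k-1})$. A particle born at position $z$ and time $s$ first jumps by $hw_0$, and it then moves with velocity $w_k$ during stage $k$. Its path is folded into $[0,1]$ by reflection. The variables $w_0,\ldots,w_K$ are independent, $w_0$ has density $p_0$, and $w_k$ has density $p_k(\cdot\,;V^k(z,s))$, where $V^k$ is defined below.

Let $\Gamma_i(x,t;z)\in\R^2$ be the probability density and the probability flux at $(x,t)$ of a particle born at $(z,i/N)$. Define
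\begin{equation}\label{eq:field}
(u,j)(x,t)=(1,0)+\frac1M\sum_{i\le Nt}\int\Gamma_i(x,t;z)\,\xi_i(dz).
\end{equation}
Let $V^k(x,t)$ be the same expression with only the terms whose age $t-i/N$ is at least $a_{k-1}$. Thus $V^1=(1,0)$. Since $a_{k-1}>0$, the whole function $\Gamma_i$ is determined by the steps before $i$. The definition is therefore a valid recursion, and \emph{for fixed $(x,t)$ the terms of \eqref{eq:field} are martingale differences}.

Between steps we have $\partial_tu+\partial_xj=0$, with $j=0$ at the endpoints. The signed measures $\rho_i=Mu(x,i/N)\,dx$ thus have mass $M$ and satisfy
\begin{equation}\label{eq:rho}
\|\rho_i-\rho_{i-1}-\xi_i\|\le Ch+M\int_{(i-1)/N}^{i/N}\int_0^1|j(x,t)|\,dx\,dt.
\end{equation}

For a particle of age $a$, write $\bar a=\min(a+h,1)$. Then
\begin{equation}\label{eq:kernel}
|\Gamma_i|\le\frac C{\bar a}\,\mathbf 1(|x-z|\le C\bar a),\qquad
|\partial_x\Gamma_i|+|\partial_t\Gamma_i|\le\frac C{\bar a^2}.
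\end{equation}
The time derivative is taken within a stage, and the density is continuous when the stage changes. To check \eqref{eq:kernel}, note that before folding the density is a convolution of at most $K+1$ rescaled smooth densities, one of which has scale at least $(a+h)/(K+1)$. The flux is obtained by inserting a factor $w_k$, and a time derivative amounts to inserting another such factor and applying $-\partial_x$. Folding adds up at most $C(1+a)$ nonzero terms.

By \eqref{eq:kernel}, a term of \eqref{eq:field} is bounded by $C/(Mh)=CL^{-1/2}$, and its conditional variance is at most $C/(M^2\bar a)$. A range of ages therefore contributes conditional variance at most $(C/L)\int da/\bar a+O(1/M)$. In particular,
\begin{equation}\label{eq:L2}
\E\,j(x,t)^2\le C.
\end{equation}
Call a collection of terms \emph{negligible} if its total conditional variance is surely $O(L^{-1/2})$. The ages below $Lh$ are negligible, as are the ages above $1/L$ and the ages within a factor $L^C$ of any given value.

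Suppose next that $|x-x'|+|t-t'|\le d\le1/4$. The second bound in \eqref{eq:kernel} and the estimate $L^{-1}\int_{2d}^1d^2a^{-3}\,da\le1/L$ give the following fact.
\begin{itemize}
\item[$(*)$] In $(u,j)(x,t)-(u,j)(x',t')$, the terms of age at least $2d$ that are in the same stage at both times are negligible. For the coordinate $u$ the restriction on the stage is unnecessary.
\end{itemize}

\begin{lemma}\label{lm:clt}
Fix $x\in(0,1)$, and let $t=t(M)\in[1,n/N]$. Let $\Lambda^M(\theta)$ be \eqref{eq:field} with only the terms of age at least $M^{-\theta}$. Then $\Lambda^M$ converges in distribution to $\Lambda$ on $[0,1]$, and $\E|j(x,t)|\to\E|\Lambda_2(1)|$.
\end{lemma}

\begin{proof}
In stage $k$, all terms are negligible except those with ages
\[
L(a_k+h)\le a\le\min(a_{k-1},1)/L.
\]
Consider such a term, born at time $s=t-a$. For large $M$, reflection plays no role at $x$. The displacement is $(a-a_k)w_k$ plus an independent quantity of size $O(a/L)$. With $w=(x-z)/a$ we therefore have
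\[
\Gamma_i(x,t;z)=a^{-1}\big\{p_k(w;V^k(z,s))\,(1,w)+O(1/L)\big\},
\]
and $\Gamma_i$ vanishes unless $|w|\le C$.

For these $z$, the difference $V^k(z,s)-V^k(x,t)$ tends to zero in mean square, uniformly. This is trivial for $k=1$. For $k>1$, discard the negligible ages in $[a_l,2a_l]$, $1\le l<k$, and apply $(*)$ with $d=Ca_{k-1}/L$. Also $\int\Gamma_i\,dz=O(1)$, while $1/a\ge L$. By \eqref{eq:vel}, the conditional covariance of the term is
\[
\frac1{M^2a}\big\{\Sigma_k(V^k(x,t))+o(1)\big\},
\]
where the error tends to zero in mean.

Now sum over the ages, which have spacing $1/N$. For $\frac{k-1}K\le\theta<\theta'\le\frac kK$, the predictable covariance of $\Lambda^M$ increases on $[\theta,\theta']$ by
\[
(\theta'-\theta)\,\Sigma_k\big(\Lambda^M(\tfrac{k-1}K)\big)+o(1)
\]
in probability. This increment is surely at most $C(\theta'-\theta)+o(1)$, the jumps are $O(L^{-1/2})$, and $\Lambda^M(0)\to(1,0)$ in probability. Martingales with these properties are tight, and every limit is a continuous martingale whose bracket is the limit of the predictable covariances; see Jacod and Shiryaev (2003, Chapters VI and IX). L\'evy's characterization, applied on each of the $K$ intervals, identifies the limit as $\Lambda$. The last assertion follows from \eqref{eq:L2}, since the ages below $1/M$ are negligible.
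\end{proof}

\step{Third Step: Locating the Shortages}

For an interval $I$ with endpoints $y<y'$ and length $\ell$, let $\Pi_I$ be the linear map on measures on $[y,y']$ given by
\[
\Pi_I\delta_x=\ell^{-1}\{(y'-x)\delta_y+(x-y)\delta_{y'}\}.
\]
We use the dyadic intervals of length at least $h$, and we call the shortest ones \emph{leaves}. Say that $I$ is \emph{sound} at step $i$ if both atoms of $\Pi_I(\rho_i|_I)$ lie between $3\varepsilon M\ell$ and $(R+1)M\ell/2$. Equivalently, the averages of $u$ against two triangular probability densities on $I$ lie in $[6\varepsilon,R+1]$.

An interval $I$ that is not a leaf is \emph{marked} at step $i$ if one of its halves was unsound at some step $i'$ with $0\le i-i'\le N\ell L^2$. Leaves are always marked. The maximal marked intervals form a partition $P_i$ of $[0,1]$. Let $E_i$ be the union of the cells of $P_i$ that are not leaves.

\begin{lemma}\label{lm:mark}
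We have $\sum_{i<n}\E\lambda(E_i)\le(\varepsilon^2+o(1))n$. The probability that $[0,1]$ is unsound at some step is $o(1)$.
\end{lemma}

\begin{proof}
Fix $x\in(0,1)$ and $t\in[1,n/N]$, and let $I\ni x$ have length $\ell$. Let $\omega$ be a triangular density belonging to $I$ or to one of its halves. Then $\omega\le4/\ell$, and $\omega$ has total variation at most $8/\ell$. Put $u_I=1$ if $\ell\ge L^{-3}$. Otherwise put $u_I=\Lambda^M_1(\theta)$, where $M^{-\theta}=\ell L^3$. We claim that with probability $1-o(1)$
\begin{equation}\label{eq:close}
|\ip{u(\cdot,t')}{\omega}-u_I|\le\varepsilon
\end{equation}
for all these $I$ and $\omega$ and all nonnegative $t'\in[t-\ell L^2,t]$.

First fix $t'$. The average of a particle's density against $\omega$ is at most $C/\max(\ell,\bar a)$, and the integral of this average over $z$ is at most $C$. A term of age $a$ in $\ip{u(\cdot,t')}{\omega}$ thus has conditional variance at most $C/(M^2\max(\ell,\bar a))$. If $\ell\ge L^{-3}$, the whole sum is negligible. If $\ell<L^{-3}$, the terms born after $t-\ell L^3$ are negligible, and $(*)$ applies to the contribution of the older terms to the difference in \eqref{eq:close}. In both cases \eqref{eq:freedman} shows that the difference exceeds $\varepsilon/3$ with probability at most $2\exp(-\sqrt L/C)$.

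Apply this on a grid of times with spacing $\ell L^{-4}$. Over all $I$ and $\omega$ there are $O(L^7)$ grid intervals. Within one of them, $\ip{u}{\omega}$ changes through births and through the flux. The births form a martingale with increments $O(L^{-1/2})$ and variance $O(1/L)$, so \eqref{eq:freedman} applies again. The flux contributes at most $\iint|j|\,|d\omega|\,dt'$, which has second moment $O(L^{-8})$ by \eqref{eq:L2}. Chebyshev's inequality and a union bound now prove \eqref{eq:close}.

Take $t=i/N$. If \eqref{eq:close} holds and $\Lambda_1^M$ stays in $(7\varepsilon,R)$, then $x\notin E_i$. Lemmas \ref{lm:target} and \ref{lm:clt} give $\PP(x\in E_i)\le\varepsilon^2+o(1)$, uniformly for $i\ge N$. The first assertion follows by integration over $x$, since $N=o(n)$. The second is \eqref{eq:close} with $I=[0,1]$ and $t=n/N$.
\end{proof}

\step{Completion of the Proof of Proposition \ref{pr:upper}}

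Let $g=g(M)=\sup_{0<y\le M}y\gamma(y)$, and note that $g\le M$. We now describe a legal strategy. If $[0,1]$ ever becomes unsound, we make no move at that step and play optimally afterwards. By \eqref{eq:gamma} and Lemma \ref{lm:mark}, this adds at most $o(1)(ng/M+M)$ to the expected cost. Until that time every cell of $P_i$ is sound, because it is either $[0,1]$ or a half of an unmarked interval.

An \emph{episode} of a non-leaf $I$ is a maximal run of steps during which $I\in P_i$. Write $\lambda_I$ for the uniform probability on $I$, and observe that
\[
\xi_i|_I=\sigma_i\mathbf 1(Z_i\in I)(\delta_{Z_i}-\lambda_I)+\xi_i(I)\lambda_I.
\]
During an episode we absorb these two terms separately, starting with the step after the episode begins.

For the first term, start a copy $\nu'$ of the game of mass $\varepsilon M\ell$, scaled to $I$. Play it at the steps with $Z_i\in I$, using Lemma \ref{lm:time} with $\gamma'=(g+1)/(\varepsilon M\ell)$. For the second term, keep a running sum $q_i$ of the $\xi_i(I)$, and reset it to zero whenever its absolute value exceeds $\varepsilon M\ell$. Then
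\[
\mu_i^I=\nu_i'+(\varepsilon M\ell+q_i)\lambda_I
\]
is nonnegative and has mass at most $3\varepsilon M\ell$. For a leaf, put $\mu_i^I=0$. Our strategy is
\[
\nu_i=\sum_{I\in P_i}\nu_i^I,\qquad \nu_i^I=\Pi_I(\rho_i|_I)+(1-\Pi_I)\mu_i^I.
\]
By soundness, $\nu_i^I$ is nonnegative and has mass $\rho_i(I)\le(R+1)M\ell$. Thus $\nu_i$ is a legal state.

To estimate the cost of step $i$, let $P$ be the partition formed by the maximal members of $P_{i-1}\cup P_i$. For $I\in P$, let $\nu_i^I$ be the sum of the measures attached to the cells of $P_i$ inside $I$, and define $\nu_{i-1}^I$ in the same way. Write $\Pi_P\alpha=\sum_{I\in P}\Pi_I(\alpha|_I)$. Since $\Pi_I\Pi_{I'}=\Pi_I$ for $I'\subset I$, we have
\begin{equation}\label{eq:split}
\nu_i-\nu_{i-1}-\xi_i=\Pi_P(\rho_i-\rho_{i-1}-\xi_i)+\sum_{I\in P}(1-\Pi_I)\big(\nu_i^I-\nu_{i-1}^I-\xi_i|_I\big).
\end{equation}
For a measure $\alpha$ on $I$ we have $\|(1-\Pi_I)\alpha\|\le\ell\int d|\alpha|$. If $\alpha$ has mass zero, we also have $\|(1-\Pi_I)\alpha\|\le2\|\alpha\|$. There are four kinds of terms in \eqref{eq:split}.

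\emph{The main term.} The map $\Pi_P$ replaces a distribution function by its averages on the cells of $P$, so it does not increase the norm. By \eqref{eq:rho}, \eqref{eq:L2} and Lemma \ref{lm:clt}, the expected total of these terms is at most $(\E|\Lambda_2(1)|+o(1))\,nL/M$.

\emph{Leaves.} Together these cost at most $4h=o(L/M)$ per step.

\emph{Cells that are not in both $P_{i-1}$ and $P_i$.} Such a cell $I\in P$ costs at most $CM\ell^2$, and it has just gained or lost its mark. A mark lasts for at least $N\ell L^2$ steps, so this happens to $I$ at most $2+2n/(N\ell L^2)$ times. There are $1/\ell$ intervals of each of $O(L)$ lengths. The total is therefore at most
\[
CM\sum_\ell\Big(\ell+\frac{n}{NL^2}\Big)=O(M).
\]

\emph{Non-leaf cells in both partitions.} Consider one episode of $I$, and condition on the past at its start. Let $\Delta$ be the number of steps $i\le n$ for which $i-1$ belongs to the episode; this is a bounded stopping time. By Lemma \ref{lm:time}, the small game has expected cost at most $\ell\{\gamma'\ell\,\E\Delta+\varepsilon M\ell\}$. The squares of the values of $q$ that are reset have expected sum at most $\ell\,\E\Delta$. Each of these values exceeds $\varepsilon M\ell$ in size, so their sizes have expected sum at most $\E\Delta/(\varepsilon M)$. The episode thus costs at most
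\[
\frac{2g+3}{\varepsilon M}\,\ell\,\E\Delta+2\varepsilon M\ell^2
\]
in expectation. Episodes begin only inside cells of the preceding kind, and those that begin at the same step are disjoint. Hence the last terms add up to $O(M)$. The sum of $\ell\Delta$ over all episodes is at most $\sum_{i<n}\lambda(E_i)$, which is controlled by Lemma \ref{lm:mark}.

\smallskip
These estimates hold against every adversary, so their sum bounds $v_n(\nu_0)$. Since $M=o(nL/M)$, we conclude from \eqref{eq:gamma} that there is an $M_0$ with
\[
M\gamma(M)\le\big(\E|\Lambda_2(1)|+\varepsilon\big)\log M+3\varepsilon\,g(M)\quad\text{for all }M\ge M_0.
\]
The right side increases with $M$, and $y\gamma(y)\le M_0$ for $y\le M_0$. Taking a supremum gives
\[
(1-3\varepsilon)\,g(M)\le\big(\E|\Lambda_2(1)|+\varepsilon\big)\log M+M_0.
\]
Insert the bound of Lemma \ref{lm:target}, divide by $\log M$, and let $M\to\infty$. Then let $\varepsilon\to0$, and finally let $\beta\to1/(2\pi)$. This proves Proposition \ref{pr:upper}, and with it Theorem \ref{thm:main}. \qed

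\section{Proof of Theorem \ref{thm:prophet}}\label{se:prophet}

The inequality $\widehat c(m)\le c(m)$ is immediate. For the other one we return to Section \ref{se:lower}, where nonanticipation was used only for the third sum in \eqref{eq:pair}. That sum disappears if the test function also looks into the future.

In Lemma \ref{lm:test}, exclude a margin of steps at both ends of $B$, and let the sum that defines $\psi_i$ run over all $s$. Put $G_i=-(N(\psi_i-\psi_{i-1}),\psi_i')$. Then $[G]_B=0$, and \eqref{eq:pair} holds without its third sum. The first sum is estimated as before. The second is a sum over pairs $i\ne s$ of terms that are centered in both $Z_i$ and $Z_s$. Terms that belong to different unordered pairs are orthogonal, so the earlier variance bound holds up to a constant. Parts (a) and (c) therefore remain valid for a prophet.

The integral in \eqref{eq:chi} now extends over the whole plane, so $[GG^{\top}]_B=\pi\delta A+o(\delta)$. With $y=(d/2\pi)[G]_{B'}$ in \eqref{eq:breg}, the gain for $A=Q/d$ becomes $\delta d/(4\pi)$. Proposition \ref{pr:lower} thus holds for a prophet with $\beta=1/(4\pi)$. Lemma \ref{lm:scale} gives $\widehat c(m)\ge(\pi^{-3/2}-o(1))(\log m)/m$, and Theorem \ref{thm:main} completes the proof. \qed

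\section{Related Work and Two Open Problems}\label{se:further}

Much of the work on stochastic online matching concerns a stock that is never replenished. For that model Gupta, Guruganesh, Peng and Wajc (2019) asked for a constant competitive ratio in every metric space. Such ratios have now been obtained, for example by Fakcharoenphol, Manurangsi and Vajanopath (2026) and by Fan and Kang (2026). Ascher, Balkanski, Chatzitheodorou and Gkatzelis (2026) study a non-bipartite model on the line in which all participants arrive over time. These results concern different models and do not determine $c(m)$.

Comparison with explicit trial functions has also been used by Gnedin and Seksenbayev (2019) for increasing subsequences and by Zhang (2026) for the multi-secretary problem. In both cases the recursion runs over the remaining horizon.

Several other ingredients have earlier sources. Treating time as a second coordinate relates our problem to the planar matching theorem of Ajtai, Koml\'os and Tusn\'ady (1984), a device used by Shor (1986) for bin packing. The use of a logarithmic potential to obtain a sharp constant follows Caglioti, Lucibello, Parisi and Sicuro (2014) and Ambrosio, Stra and Trevisan (2019). They treat squared distances, for which a single linearization suffices. Our cost has to be linearized afresh at every scale, in the spirit of the scale-by-scale homogenization of Chatzigeorgiou, Morfe, Otto and Wang (2022). The Cauchy velocities are the extremals in the integral form of the inequality of Carlson (1934). The rounding and postponed movement in Lemma \ref{lm:transfer} are standard in the study of server problems, and the partition $P_i$ is a version of the Calder\'on--Zygmund stopping construction.

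The first open problem is whether the factor $\frac12$ in Theorem \ref{thm:prophet} is exact. We expect that it is, since a prophet can spread half of each arrival forward in time and half backward. That construction loses the martingale property of \eqref{eq:field}, and we have not carried it through.

The second is to find the next term of $m\,c(m)$. Peng and Steele obtain a bounded error because their defects form a convergent series. Our defects add up only to $o(\log m)$ in the corresponding units, and a two term expansion would require a more accurate trial function than \eqref{eq:f}.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ajtai, M., Koml\'os, J. and Tusn\'ady, G. (1984). On optimal matchings. \emph{Combinatorica} 4, 259--264.

Ambrosio, L., Stra, F. and Trevisan, D. (2019). A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173, 433--477.

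Ascher, J., Balkanski, E., Chatzitheodorou, J. and Gkatzelis, V. (2026). Online min-cost matching with general arrivals. arXiv:2606.05546.

Caglioti, E., Lucibello, C., Parisi, G. and Sicuro, G. (2014). Scaling hypothesis for the Euclidean bipartite matching problem. \emph{Phys. Rev. E} 90, 012118.

Carlson, F. (1934). Une in\'egalit\'e. \emph{Ark. Mat. Astr. Fys.} 25B.

Chatzigeorgiou, G., Morfe, P., Otto, F. and Wang, L. (2022). The Gaussian free-field as a stream function: asymptotics of effective diffusivity in infra-red cut-off. arXiv:2212.14244.

Fakcharoenphol, J., Manurangsi, P. and Vajanopath, P. (2026). $O(1)$-competitive stochastic online metric matching in general metrics. arXiv:2611.39159.

Fan, C. and Kang, M. (2026). Constant competitive ratios for stochastic online metric matching. arXiv:2611.40856.

Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.

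Gnedin, A. and Seksenbayev, A. (2019). Asymptotics and renewal approximation in the online selection of increasing subsequence. arXiv:1904.11213.

Gupta, A., Guruganesh, G., Peng, B. and Wajc, D. (2019). Stochastic online metric matching. arXiv:1904.09284.

Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Kanoria, Y. (2025). Dynamic spatial matching. \emph{Ann. Appl. Probab.} 35. arXiv:2105.07329.

Peng, P. and Steele, J. M. (2016). Sequential selection of a monotone subsequence from a random permutation. \emph{Proc. Amer. Math. Soc.} 144. arXiv:1509.04617.

Shor, P. W. (1986). The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica} 6, 179--200.

Zhang, J. (2026). Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150.

\endgroup

\end{document}
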